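\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\supp}{\operatorname{supp}}
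\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\AI}{A_\infty}

\begin{document}

\title[Localized mirror functors as localizations]{Localized mirror functors as localizations of the Fukaya category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lau attached to a monotone Lagrangian torus an $\AI$-functor from the Fukaya category to the matrix factorizations of its Floer potential $W$. We study this functor without assuming that the critical points of $W$ are isolated. It becomes a Verdier quotient once the torus may carry local systems which are finitely generated over its fundamental group. On the usual Fukaya category, it is a homological epimorphism if and only if finitely many branes split-generate all flat line bundles on the torus. If the critical locus has dimension at most one, it is always fully faithful modulo its kernel. As an application, for every monotone torus in every del Pezzo surface, the matrix factorization category is a Verdier quotient of the derived Fukaya category, up to direct summands.
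\end{abstract}

\maketitle

\section{Introduction}

For a closed monotone symplectic manifold $X$, homological mirror symmetry \cite{Kon} predicts that the Fukaya category is a category of matrix factorizations on a Landau-Ginzburg model. A monotone Lagrangian torus $\bL\subset X$ should give a Zariski open chart $(\C^\times)^n$ of this model, on which the superpotential is the Floer potential $W$ of $\bL$ (see \cite[Section 1.2]{Sm3}). Restricting matrix factorizations to an open subset is a localization of categories. The prediction therefore has a consequence which makes sense even when no mirror is known: the matrix factorizations of $W$ should form a localization of the Fukaya category.

The candidate for the restriction functor was constructed by Cho, Hong and Lau \cite{CHL}. For $\lambda\in\C$, their localized mirror functor
$$\Phi:\cF:=\Fuk_\lambda(X)\longrightarrow \MF(W-\lambda)$$
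takes a brane to its Floer complex with the universal flat line bundle on $\bL$. Write $\bL_\rho$ for $\bL$ with the flat line bundle of holonomy $\rho\in(\C^\times)^n$. The main theorem of \cite{CHL} concerns fibers of toric Fano manifolds. It computes the leading terms of $\Phi(\bL_\rho)$ and shows that $\Phi(\bL_\rho)$ split-generates the matrix factorizations at the critical point $\rho$. For $n\le4$ they also identify $\Phi(\bL_\rho)$ with a factorization of wedge-contraction type. Together with the generation theorem of Evans-Lekili \cite{EL}, their results give homological mirror symmetry for monotone toric manifolds.

The closest results for a general monotone torus are due to J.~Smith. He identified the Floer algebra of $\bL_\rho$ with the endomorphism algebra of the expected factorization over the completed local ring at $\rho$ \cite{Sm1}. He then proved that an \emph{isolated} critical point gives a summand of the Fukaya category, equivalent to the matrix factorizations over that ring \cite{Sm3}. These theorems concern formal neighborhoods of points. However, curves of critical points already occur in del Pezzo surfaces of degree at most four \cite{PT}. In that case $\MF(W-\lambda)$ has infinite dimensional morphism spaces. It is neither a summand of $\cF$ nor generated by the objects $\Phi(\bL_\rho)$.

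In this paper we treat the whole category $\MF(W-\lambda)$. Put
$$R=\C[z_1^{\pm1},\ldots,z_n^{\pm1}],\qquad w=W-\lambda,\qquad \Sigma=\{w=dw=0\}\subset\Spec R .$$
We assume throughout that $w\neq0$. A finitely generated $R/(w)$-module $M$ is a local system on $\bL$, usually of infinite rank, and so defines a brane $\bL_M$. Let $\cF^+$ be $\cF$ with these branes added. We write $D$ for the derived category, $D^\pi$ for its idempotent completion, and $\ker\Phi$ for the subcategory of objects sent to zero.

\begin{theorem}\label{thm:A}
Let $\bL$ be any monotone Lagrangian torus.
\begin{enumerate}
\item $\Phi(\bL_M)$ is homotopy equivalent to $M^{\st}[-n]$, where $M^{\st}$ is the matrix factorization associated with $M$.
\item For every object $K$ of $\cF^+$, the map $CF(K,\bL_M)\to\Hom_R(\Phi K,\Phi\bL_M)$ is a quasi-isomorphism.
\item $\Phi$ induces an equivalence $D\cF^+/\ker\Phi\simeq D\MF(w)$. The objects $\bL_M$ form a full subcategory of $D\cF^+$ equivalent to $D\MF(w)$.
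\end{enumerate}
\end{theorem}

Our main results concern $\cF$ itself, which has finite dimensional morphism spaces. Recall that $\Phi$ is a \emph{homological epimorphism} if the induced functor $D(\Mod\cF)\to D(\Mod\MF(w))$ between derived categories of all modules is a Verdier quotient.

\begin{theorem}\label{thm:B}
For any monotone Lagrangian torus, the following are equivalent.
\begin{enumerate}
\item $\Phi:\cF\to\MF(w)$ is a homological epimorphism.
\item Finitely many objects of $\cF$ split-generate all $\bL_\rho$ with $W(\rho)=\lambda$.
\item Countably many objects of $\cF$ do so.
\end{enumerate}
In this case the image of $\Phi$ split-generates $D^\pi\MF(w)$.
\end{theorem}

Condition (2) holds whenever $\cF$ has a finite set of split-generators, for instance when Abouzaid's generation criterion \cite{Ab1,Sh} is satisfied. In low dimension we can work with the Verdier quotient of $D^\pi\cF$ itself, and no hypothesis on $\cF$ is needed.

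\begin{theorem}\label{thm:C}
Let $P,Q$ be objects of $D^\pi\cF$ such that $\Phi P$ or $\Phi Q$ has support of dimension at most one. Then
$$\Hom_{D^\pi\cF/\ker\Phi}(P,Q)\longrightarrow\Hom_{D^\pi\MF(w)}(\Phi P,\Phi Q)$$
is bijective. In particular, if $\dim\Sigma\le1$, the functor
\begin{equation}\label{eq:quot}
D^\pi\cF/\ker\Phi\longrightarrow D^\pi\MF(w)
\end{equation}
is fully faithful. It is then an equivalence up to direct summands if and only if, for each irreducible curve $C\subset\Sigma$, some brane $K$ has $HF(\bL_\rho,K)\ne0$ for infinitely many $\rho\in C$.
\end{theorem}

As an application, the prediction above holds in full for del Pezzo surfaces.

\begin{theorem}\label{thm:D}
Let $X$ be a del Pezzo surface with its monotone symplectic form, and let $\bL\subset X$ be any monotone Lagrangian torus. For every $\lambda\in\C$, the functor \eqref{eq:quot} is an equivalence up to direct summands.
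\end{theorem}

Two questions are left open. We do not know whether condition (2) of Theorem \ref{thm:B} holds for every closed monotone $X$. When it holds and $\dim\Sigma\ge2$, we obtain a Verdier quotient of module categories, but we do not prove that \eqref{eq:quot} is fully faithful.

Several ideas in the proofs come from earlier work. Floer theory with local systems of higher or infinite rank was developed in \cite{Da,Ab2,Ko}. Theorem \ref{thm:A}(2) for $K=\bL_M=\bL_\rho$ is, after completion, the result of \cite{Sm1}. Full faithfulness results for the mirror functors of immersed Lagrangians are proved in \cite{LT,HLT}. Theorem \ref{thm:B} is a monotone counterpart of Sylvan's theorem that Viterbo restriction to a Weinstein subdomain is a homological epimorphism \cite{Sy}. Our proof is different, and tests a kernel on points in the manner of Bondal-Orlov \cite{BO}. The generation argument used for Theorem \ref{thm:D} follows Seidel \cite{Se} and I.~Smith \cite{IS}.

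Section \ref{sec:pre} sets up notation. The four theorems are proved in order in Sections \ref{sec:loc} to \ref{sec:dP}.

\section{Matrix factorizations and Floer complexes}\label{sec:pre}

\subsection{Matrix factorizations}
Let $S$ be a commutative ring and $f\in S$. A \emph{factorization} of $f$ is a $\Z/2$-graded $S$-module with an odd endomorphism $d$ such that $d^2=f$. It is a \emph{matrix factorization} if the module is finitely generated and projective. For two factorizations of $f$, the space $\Hom_S(E,E')$ is a $\Z/2$-graded complex. A module annihilated by $f$ is regarded as a factorization in even degree with $d=0$.

We shall need two elementary lemmas.

\begin{lemma}\label{lem:fiber}
Let $S$ be Noetherian. A closed morphism $\theta$ between matrix factorizations of $f$ is a homotopy equivalence if $\theta\otimes S/\fm$ is a quasi-isomorphism for every maximal ideal $\fm$ containing $f$.
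\end{lemma}
\begin{proof}
The cone $E$ is contractible exactly when the $S$-module $H^*(\End_S E)$ vanishes, so we may assume that $S$ is local. If $f$ is a unit, the inverse of $d:E^0\to E^1$, extended by zero, is a contraction. Suppose $f\in\fm$. As long as an entry of $d$ is a unit, we can split off a contractible summand of rank two. What remains has $d\equiv0$ modulo $\fm$ and an acyclic fiber, so it is zero.
\end{proof}

\begin{lemma}\label{lem:lead}
Consider $\Z/2$-graded complexes with an additional bounded $\Z$-grading, whose differentials have the form $D=D_1+D_0+D_{-1}+\cdots$ with $D_i$ of degree $i$. A chain map which preserves the additional grading and is a quasi-isomorphism for $D_1$ is a quasi-isomorphism for $D$.
\end{lemma}
\begin{proof}
Passing to the cone, we must show that a complex which is acyclic for $D_1$ is acyclic for $D$. If $Dc=0$, the component of $c$ of highest degree is $D_1$-closed, so it equals $D_1b$ for a homogeneous $b$. Then $c-Db$ has smaller highest degree, and we repeat.
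\end{proof}

\begin{definition}
A \emph{resolution} of an $R/(w)$-module $M$ is a factorization $E=\bigoplus_{j=-r}^0E^{(j)}$ of $w$, with $E^{(j)}$ of parity $j$ and $d=d_1+d_{-1}+d_{-3}+\cdots$, together with a map $\epsilon:E^{(0)}\to M$ which makes $(E,d_1)$ a projective resolution of $M$ over $R$.
\end{definition}

Only $d_1$ reaches $E^{(0)}$, so $\epsilon$ is a closed morphism $E\to M$. A finitely generated $M$ has a resolution $M^{\st}$ of finite rank, given by a system of higher homotopies on a finite projective resolution \cite[Section 7]{Ei}. Conversely, since $w\neq0$, every matrix factorization $E$ is a resolution of the cokernel of $d:E^1\to E^0$.

\begin{lemma}\label{lem:res}
Let $E$ be a resolution of $M$, and let $P$ be a factorization of $w$ which is projective over $R$. Then $\epsilon_*:\Hom_R(P,E)\to\Hom_R(P,M)$ is a quasi-isomorphism. Any two resolutions of $M$ are homotopy equivalent.
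\end{lemma}
\begin{proof}
Put $\Hom_R(P,E^{(j)})$ in degree $j$ and $\Hom_R(P,M)$ in degree $0$, and apply Lemma \ref{lem:lead}. The second assertion follows from the Yoneda lemma in the homotopy category of projective factorizations.
\end{proof}

For $\rho\in(\C^\times)^n$, let $\fm_\rho\subset R$ be its maximal ideal and $\C_\rho=R/\fm_\rho$. The morphism spaces of $D^\pi\MF(w)$ are finitely generated $R$-modules. The \emph{support} of an object is the support of its endomorphism module. It is a closed subset of $\Sigma$, where we include non-closed points. By the proof of Lemma \ref{lem:fiber}, a closed point $\rho$ of $\{w=0\}$ lies in the support of a matrix factorization $E$ exactly when $H^*(E\otimes\C_\rho)\neq0$.

The category $D\MF(w)$ is the singularity category of $R/(w)$ \cite{Or}. Its thick subcategories were classified by Stevenson, following Takahashi in the local case.

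\begin{theorem}[\cite{Ta,St}]\label{thm:thick}
An object $E$ of $D^\pi\MF(w)$ is split-generated by a family of objects $E_i$ if and only if $\supp E\subset\bigcup_i\supp E_i$.
\end{theorem}

\subsection{Floer complexes with local systems}
We use Sheridan's monotone Fukaya category over $\C$ \cite[Section 2]{Sh}. All Lagrangians, including $\bL$, are closed, connected, oriented, spin and monotone, and their fundamental groups map trivially to $\pi_1(X)$. The \emph{curvature} of a local system is the count of Maslov index two discs through a point, weighted by holonomy. A \emph{brane} of $\cF$ is a Lagrangian with a flat line bundle of curvature $\lambda$. Perturbation data are chosen to depend only on the underlying Lagrangians. We suppress signs which depend only on degrees.

Let $S$ be a commutative $\C$-algebra and let $\cE_i$ be local systems of $S$-modules on Lagrangians $K_i$. Set
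$$CF_S(\cE_0,\cE_1)=\bigoplus_x\Hom_S(\cE_0|_{x(0)},\cE_1|_{x(1)}),$$
where $x$ runs over the Hamiltonian chords from $K_0$ to $K_1$. Each rigid polygon contributes to $m_k$ the composition of the inputs with the parallel transports along its sides. By monotonicity these sums are finite, so the rank of $\cE_i$ plays no role. Sections \ref{sec:loc} to \ref{sec:one} use only the following standard facts.

\begin{itemize}
\item[(F1)] Suppose that each $\cE_i$ has scalar curvature $w_i\in S$. Then the $\AI$-relations with at least two inputs hold, and $d=\pm m_1$ makes $CF_S(\cE_0,\cE_1)$ a factorization of $w_0-w_1$. Multiplication by a Floer unit is homotopic to the identity. See \cite{Sh,CHL,Sm2}.

\item[(F2)] Take the Hamiltonian for the pair $(\bL,\bL)$ to be a $C^2$-small extension of the standard perfect Morse function. The chords are then a basis of $\bigwedge^*\C^n$, graded by Morse index, and the unit is the generator $\mathbf 1$ of degree zero. We have $d=d_1+d_{-1}+d_{-3}+\cdots$, where $d_1$ is the Morse differential with coefficients in $\Hom_S(\cE_0,\cE_1)$. See \cite{Oh,BC,Da}.

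\item[(F3)] Let $\tr$ denote the coefficient of the generator of degree $n$. If a flat line bundle on $K$ has curvature $W(\rho)$, then
$$\tr\circ\, m_2:HF(\bL_\rho,K)\otimes HF(K,\bL_\rho)\to\C$$
is a perfect pairing. This is Poincar\'e duality \cite[Section 2]{Sh}. The trace there is the integral over $X$ of the open-closed map. It equals $\pm\tr$, because discs of positive Maslov index cannot contribute in top degree.
\end{itemize}

Let $\cU$ be the rank one local system of $R$-modules on $\bL$ with holonomy $z^\gamma$ along $\gamma$. Its curvature is the Floer potential $W$. The mirror functor of \cite{CHL}, in the form given in \cite{Sm2}, is
$$\Phi(K,\cE)=CF_R(\cU,R\otimes_\C\cE),$$
$$\Phi_k(a_1,\ldots,a_k)(y)=\pm m_{k+1}(y,a_1,\ldots,a_k).$$
Note that $\Phi(K)\otimes_R\C_\rho=CF(\bL_\rho,K)$. Hence the closed points of $\supp\Phi K$ are those $\rho$ with $W(\rho)=\lambda$ and $HF(\bL_\rho,K)\ne0$.

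For a finitely generated $R/(w)$-module $M$, we let $\bL_M$ be $\bL$ with the local system $\cU\otimes_RM$, regarded as a local system of $\C$-vector spaces. It has curvature $\lambda$, and $\bL_{\C_\rho}=\bL_\rho$. The formulas above extend $\Phi$ to $\cF^+$, with values in factorizations of $w$ which are free over $R$.

\section{Matrix factorizations mirror to local systems on the torus}\label{sec:loc}

In this section we prove Theorem \ref{thm:A}. We first compute the functor on objects.

\begin{prop}\label{prop:obj}
$\Phi(\bL_M)[n]$ is a resolution of $M$. The map $\epsilon$ takes the coefficient of the generator of degree $n$ and applies the multiplication $R\otimes_\C M\to M$.
\end{prop}
\begin{proof}
By (F2), $d_1$ computes the cohomology of $\bL$ with coefficients in $R\otimes_\C M$, on which $\gamma\in\pi_1(\bL)$ acts by $z^{-\gamma}\otimes z^\gamma$. The bijection $z^\alpha\otimes m\mapsto z^\alpha\otimes z^\alpha m$ turns this into an action on the first factor alone, so this module is free over $\C[\pi_1(\bL)]$. As $\bL$ is closed, oriented and aspherical,
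$$H^j(\bL;R\otimes M)=H_{n-j}(\pi_1(\bL);R\otimes M).$$
This vanishes for $j<n$. For $j=n$ it is the module of coinvariants, which multiplication identifies with $M$.
\end{proof}

For $M=\C_\rho$, the operator $d_1$ is the Koszul differential $\sum_i(z_i-\rho_i)e_i\wedge$, after rescaling the basis by units. This already removes the restriction $n\le4$ in \cite{CHL}. Over the completed local ring the next statement is contained in \cite{Sm1}.

\begin{corollary}\label{cor:wedge}
Let $W(\rho)=\lambda$ and write $w=\sum_i(z_i-\rho_i)w_i$ in any way. A unipotent change of basis over $R$ carries the differential of $\Phi(\bL_\rho)$ to
$$d'=\sum_i(z_i-\rho_i)\,e_i\wedge{}+\sum_iw_i\,\iota_{e_i}.$$
\end{corollary}
\begin{proof}
Let $\delta$ be the highest term of $d'-d$, of degree $1-2j<0$. From $d'^2=d^2$ we get $d_1\delta+\delta d_1=0$. Since $\mathrm{Ext}_R^{<0}(\C_\rho,\C_\rho)=0$, we can write $\delta=hd_1-d_1h$ with $h$ of degree $-2j$. Then $(1+h)d(1+h)^{-1}$ agrees with $d'$ in degrees at least $1-2j$. The process ends after finitely many steps.
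\end{proof}

In particular $\supp\Phi(\bL_\rho)$ is $\{\rho\}$ if $\rho\in\Sigma$, and is empty otherwise. To compute the functor on morphisms we need Poincar\'e duality in families.

\begin{lemma}\label{lem:dual}
Let $S$ be a finitely generated $\C$-algebra. Let $\cE_0$ on $\bL$ and $\cE_1$ on $K$ be local systems of free $S$-modules of rank one. Then
$$\theta:CF_S(\cE_1,\cE_0)\to\Hom_S\big(CF_S(\cE_0,\cE_1),S\big)[-n],\quad\theta(a)(y)=\pm\tr m_2(y,a),$$
is a homotopy equivalence of matrix factorizations of $w_1-w_0$.
\end{lemma}
\begin{proof}
On $CF_S(\cE_0,\cE_0)$ the coefficient system is constant, so $d_1=0$. The other terms of $d$ do not reach degree $n$. Hence $\tr$ is a chain map, and $\theta$ is closed by (F1). At a closed point of $\Spec S$ where $w_0=w_1$, it is a quasi-isomorphism by (F3). Now apply Lemma \ref{lem:fiber}.
\end{proof}

\begin{prop}\label{prop:hom}
For every object $K$ of $\cF^+$, the following maps induced by $\Phi_1$ are quasi-isomorphisms:
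\begin{enumerate}
\item $CF(K,\bL_M)\to\Hom_R(\Phi K,\Phi\bL_M)$;
\item $CF(\bL_\rho,K)\to\Hom_R(\Phi\bL_\rho,\Phi K)$, where $W(\rho)=\lambda$.
\end{enumerate}
\end{prop}

An analogue of (2) for immersed Lagrangians appears in \cite{LT}.

\begin{proof}
(1) By Proposition \ref{prop:obj} and Lemma \ref{lem:res}, it suffices to treat
\begin{equation}\label{eq:eps}
\epsilon_*\Phi_1:CF(K,\bL_M)\to\Hom_R(\Phi K,M)[-n].
\end{equation}
This map counts the triangles whose output is the generator of degree $n$. Two sides of such a triangle meet at the output. Their parallel transports act on the two factors of $R\otimes M$, and $\epsilon$ multiplies them. These are exactly the triangles and weights which define $\theta$.

More precisely, if $K=(K,\cE)$ belongs to $\cF$, take $S=R$, $\cE_0=\cU$ and $\cE_1=R\otimes\cE$. Then \eqref{eq:eps} is $\theta\otimes_RM$.

If $K=\bL_{M'}$, take $S=R\otimes R'$ with $R'$ a second copy of $R$. Let $\cE_0$ and $\cE_1$ be the universal local systems of the two factors. The space $H=\Hom_\C(M',M)$ is an $S$-module, with $R$ acting on $M$ and $R'$ acting on $M'$. We have $\Phi K=CF_S(\cE_0,\cE_1)\otimes_{R'}M'$, and therefore
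\begin{align*}
CF(K,\bL_M)&=CF_S(\cE_1,\cE_0)\otimes_SH,\\
\Hom_R(\Phi K,M)&=\Hom_S\big(CF_S(\cE_0,\cE_1),S\big)\otimes_SH.
\end{align*}
Under these identifications \eqref{eq:eps} is $\theta\otimes_SH$. In both cases it is a homotopy equivalence by Lemma \ref{lem:dual}.

(2) Consider
$$\mathrm{ev}:\Hom_R(\Phi\bL_\rho,\Phi K)\to\Phi K\otimes_R\C_\rho=CF(\bL_\rho,K),$$
which sends $\varphi$ to $\varphi(\mathbf 1)$ modulo $\fm_\rho$. It is a chain map, since $d\mathbf 1=d_1\mathbf 1$ has coefficients in $\fm_\rho$. Put $\Hom_R(\bigwedge^jR^n,\Phi K)$ in degree $-j$, and the target in degree $0$. The dual of the Koszul complex resolves $\C_\rho$ and $\Phi K$ is free, so $\mathrm{ev}$ is a quasi-isomorphism by Lemma \ref{lem:lead}. Finally, $\mathrm{ev}\circ\Phi_1=\pm m_2(\mathbf 1,\cdot)$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) follows from Proposition \ref{prop:obj} and Lemma \ref{lem:res}, and part (2) is Proposition \ref{prop:hom}(1). By (1), $\Phi$ gives an exact functor $D\cF^+\to D\MF(w)$. On the full subcategory of the objects $\bL_M$ it is fully faithful by (2). It is essentially surjective there, because every matrix factorization is a resolution.

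Let $\Psi$ be an inverse of this equivalence. By (2) and the five lemma, $\Phi$ gives a natural isomorphism $\Hom(P,\Psi E)\cong\Hom(\Phi P,E)$ for all $P$ in $D\cF^+$. Thus $\Psi$ is a fully faithful right adjoint of $\Phi$. An exact functor with such an adjoint is the Verdier quotient by its kernel.
\end{proof}

From now on we write $\cT=D^\pi\cF$ and $\cM=D^\pi\MF(w)$. Let $\cT_0\subset\cT$ be the thick subcategory generated by the $\bL_\rho$.

\begin{corollary}\label{cor:points}
$\Phi$ is an equivalence from $\cT_0$ to the subcategory of objects of $\cM$ with finite support. For $N\in\cT_0$ and $P\in\cT$, it is bijective on $\Hom(P,N)$ and on $\Hom(N,P)$.
\end{corollary}
\begin{proof}
The bijections follow from Proposition \ref{prop:hom} by passing to cones and summands. Since $\cT_0$ is idempotent complete, its essential image is thick. Theorem \ref{thm:thick} identifies this image.
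\end{proof}

\section{The mirror functor as a homological epimorphism}\label{sec:epi}

In this section we prove Theorem \ref{thm:B}. Let $\cA\subset\cF$ be a full subcategory, $E$ a matrix factorization of $w$, and $E'$ any factorization of $w$. Let $\cB_\cA(E,E')$ be the bar complex computing $\Hom_R(E,\Phi-)\otimes_\cA\Hom_R(\Phi-,E')$. It is the direct sum, over sequences $K_0,\ldots,K_r$ in $\cA$, of
$$\Hom_R(E,\Phi K_0)\otimes\bigotimes_{i=1}^rCF(K_{i-1},K_i)[1]\otimes\Hom_R(\Phi K_r,E'),$$
with tensor products over $\C$. Composition on the terms with $r=0$ is a chain map
$$\mu_\cA:\cB_\cA(E,E')\to\Hom_R(E,E').$$
Denote its cone by $\Omega_\cA(E,E')$. The functor $\Phi$ is a homological epimorphism if and only if $\Omega_\cF(E,E')$ is acyclic for all matrix factorizations $E,E'$ \cite[Proposition 3.4]{Ef}.

We make $\Omega_\cA(E,E')$ a complex of $R$-modules through the action on $E'$. The plan is to check acyclicity on its fibers at closed points. This complex is not finitely generated, so we replace Nakayama's lemma by the countability argument familiar from Amitsur's proof of the Nullstellensatz.

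\begin{lemma}\label{lem:count}
Let $\Omega$ be a $\Z/2$-graded complex of flat $R$-modules, of countable dimension over $\C$. If $\Omega\otimes_R\C_\rho$ is acyclic for every $\rho\in(\C^\times)^n$, then $\Omega$ is acyclic.
\end{lemma}
\begin{proof}
Suppose not. Choose an ideal $I$ which is maximal among those for which $\Omega\otimes R/I$ is not acyclic. The module $R/I$ has a finite filtration with quotients $R/\mathfrak p$ for primes $\mathfrak p\supset I$. By flatness some $\Omega\otimes R/\mathfrak p$ is not acyclic, so $I$ is prime. For $f\notin I$, the sequence
$$0\to R/I\xrightarrow{f}R/I\to R/(I,f)\to0$$
shows that $f$ acts invertibly on $H^*(\Omega\otimes R/I)$. This cohomology is therefore a nonzero vector space over the fraction field of $R/I$. By hypothesis $I$ is not a maximal ideal, so this field contains a rational function field $\C(t)$. But $\C(t)$ has uncountable dimension over $\C$, a contradiction.
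\end{proof}

For a left $\cF$-module $\cN$ and a brane $Y$, consider the action map
$$\alpha_{\cN,Y}:\cN\otimes_\cA CF(-,Y)\to\cN(Y).$$
It is a quasi-isomorphism when $Y\in\cA$, and hence whenever $\cA$ split-generates $Y$. Conversely, if it hits the unit on cohomology for $\cN=CF(Y,-)$, then $\cA$ split-generates $Y$ \cite[Lemma 1.4]{Ab1}.

\begin{lemma}\label{lem:action}
Let $Y=\bL_\rho$ with $W(\rho)=\lambda$, and let $\cN=\Hom_R(E,\Phi-)$. On cohomology, $\alpha_{\cN,Y}$ is identified with $\mu_\cA$ for the pair $(E,\Phi Y)$, and also with $\mu_\cA$ for the pair $(E,\C_\rho[-n])$.
\end{lemma}
\begin{proof}
The components of $\Phi$ and the map $\epsilon$ give morphisms of right $\cA$-modules
$$CF(-,Y)\to\Hom_R(\Phi-,\Phi Y)\to\Hom_R(\Phi-,\C_\rho[-n]).$$
They are quasi-isomorphisms by Proposition \ref{prop:hom}(1) and Lemma \ref{lem:res}, and they remain so after applying $\cN\otimes_\cA-$. The first one followed by $\mu_\cA$ is $\alpha_{\cN,Y}$, by the definition of the module structure of $\cN$. The second one commutes with $\mu_\cA$, and $\epsilon_*$ is a quasi-isomorphism between the targets as well.
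\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly (2) implies (3). Assume (3), and let $E,E'$ be matrix factorizations. The complex $\Omega_\cF(E,E')$ is the directed union of the $\Omega_\cA(E,E')$, where $\cA$ has countably many objects and split-generates all $\bL_\rho$. It suffices to treat such an $\cA$.

Then $\Omega_\cA(E,E')$ consists of projective $R$-modules of countable dimension, and its fiber at $\rho$ is $\Omega_\cA(E,E'\otimes\C_\rho)$. If $w(\rho)\ne0$, then $E'\otimes\C_\rho$ is contractible, so the fiber is acyclic. If $w(\rho)=0$, then $E'\otimes\C_\rho$ is homotopy equivalent to a finite sum of shifts of $\C_\rho$, so the fiber is acyclic by Lemma \ref{lem:action}. Lemma \ref{lem:count} now gives (1).

Assume (1). The diagonal bimodule of $\MF(w)$ is then quasi-isomorphic to $\cB_\cF$, which is the directed union of the bimodules $\cB_\cA$ with $\cA$ finite. The $\Z/2$-graded dg category $\MF(w)$ is homologically smooth \cite{Ef}, that is, its diagonal bimodule is compact. So for some finite $\cA$, the morphism $\mu_\cA$ has a right inverse in the derived category of bimodules. In particular it is surjective on cohomology for $E=E'=\Phi Y$, for every $Y=\bL_\rho$.

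By Lemma \ref{lem:action}, $\alpha_{\cN,Y}$ is surjective on cohomology for $\cN=\Hom_R(\Phi Y,\Phi-)$. By Proposition \ref{prop:hom}(2), this module is quasi-isomorphic to $CF(Y,-)$. Hence $\cA$ split-generates $Y$, which proves (2).

Finally, suppose that $K_1,\ldots,K_r$ split-generate all $\bL_\rho$. The closed set $\bigcup_i\supp\Phi K_i$ contains every closed point of $\Sigma$, so it equals $\Sigma$. By Theorem \ref{thm:thick}, the $\Phi K_i$ split-generate $\cM$.
\end{proof}

\section{Critical loci of dimension one}\label{sec:one}

In this section we prove Theorem \ref{thm:C}. The only properties of $\Phi$ and $\cT$ that we use for bijectivity are Corollary \ref{cor:points} and the finite dimensionality of morphism spaces in $\cT$. These are unchanged on passing to opposite categories. So we may assume that $C=\supp\Phi P$ has dimension at most one.

The idea is as follows. Modifying $P$ by objects of $\cT_0$ produces rational morphisms with prescribed poles on $C$, up to finitely many linear conditions. One such endomorphism generates a field of rational functions, and linear algebra over this field yields all rational morphisms.

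\subsection{Rational morphisms}
By Noether normalization, choose a homomorphism $\C[t]\to R$ for which $C$ is finite over $\C[t]$. A finitely generated $R$-module supported on the union of $C$ and a finite set is then finitely generated over $\C[t]$. For an $R$-module $V$, put $V_\eta=V\otimes_{\C[t]}\C(t)$. Let $\cM_\eta$ be the category obtained by applying this operation to the morphism spaces of $\cM$. Objects of finite support vanish in $\cM_\eta$. By the long exact sequences of $\Hom$, a morphism whose cone has finite support becomes invertible there.

Let $\cT_{\fin}\subset\cT$ consist of the objects whose image has finite support. Then $\Phi$ induces a functor $\cT/\cT_{\fin}\to\cM_\eta$. For $Q\in\cT$, write
$$H(P,Q)=\Hom_\cM(\Phi P,\Phi Q),$$
and let $G(P,Q)\subset H(P,Q)_\eta$ be the image of $\Hom_{\cT/\cT_{\fin}}(P,Q)$. Its elements are the fractions $\Phi(a)\Phi(s)^{-1}$, where $a:P'\to Q$ and $s:P'\to P$ are morphisms of $\cT$ and the cone of $s$ lies in $\cT_{\fin}$. Note that $\Phi P'$ is supported on the union of $C$ and a finite set.

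The space $H(P,Q)_\eta$ has finite dimension over $\C(t)$. A priori $G(P,Q)$ is only a $\C$-subspace, and a module over the $\C$-algebra $G(P,P)$.

\begin{lemma}\label{lem:large}
There is a finitely generated $\C[t]$-submodule $\Lambda\subset H(P,Q)_\eta$ such that $G(P,Q)+\Lambda=H(P,Q)_\eta$.
\end{lemma}
\begin{proof}
Let $\Lambda_0$ be the image of $H(P,Q)$ in $H(P,Q)_\eta$. It is finitely generated over $\C[t]$, so it suffices to show that
\begin{equation}\label{eq:coker}
H(P,Q)_\eta/(G(P,Q)+\Lambda_0)
\end{equation}
has finite dimension over $\C$.

Let $0\neq g\in\C[t]$. The cone of $g:\Phi P\to\Phi P$ has finite support. By Corollary \ref{cor:points} it is $\Phi N$ for some $N\in\cT_0$, and the map $\Phi P\to\Phi N$ lifts to $\cT$. Complete the lift to a triangle
$$N[-1]\xrightarrow{i}P_g\xrightarrow{s}P\to N,$$
and identify $\Phi P_g$ with $\Phi P$ in such a way that $\Phi(s)=g$.

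Regard $\varphi\in H(P,Q)$ as a map $\Phi P_g\to\Phi Q$. Again by Corollary \ref{cor:points}, $\varphi\circ\Phi(i)=\Phi(b)$ for a unique $b:N[-1]\to Q$. Composing $b$ with $P[-1]\to N[-1]$ defines a $\C$-linear map
$$\delta_g:H(P,Q)\to\Hom_\cT(P[-1],Q).$$
Suppose that $\delta_g(\varphi)=0$. Then $b=a\circ i$ for some $a:P_g\to Q$. The difference $\varphi-\Phi(a)$ vanishes on composing with $\Phi(i)$, so it equals $g\psi$ for some $\psi\in H(P,Q)$. Therefore
$$\varphi/g=\Phi(a)\Phi(s)^{-1}+\psi\in G(P,Q)+\Lambda_0.$$

It follows that the image of $g^{-1}\Lambda_0$ in \eqref{eq:coker} has dimension at most $\dim_\C\Hom_\cT(P[-1],Q)$. This bound does not depend on $g$. The images form a directed family which exhausts \eqref{eq:coker}, so the same bound holds for \eqref{eq:coker}.
\end{proof}

\begin{lemma}\label{lem:inv}
An element of $G(P,P)$ which is invertible in $H(P,P)_\eta$ is invertible in $G(P,P)$.
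\end{lemma}
\begin{proof}
Write the element as $\Phi(a)\Phi(s)^{-1}$, and let $Z$ be the cone of $\Phi(a)$. It is supported on the union of $C$ and a finite set, so $\End(Z)$ is finitely generated over $\C[t]$. Since $\Phi(a)$ is invertible in $\cM_\eta$, we have $\End(Z)_\eta=0$. Thus $\End(Z)$ is finite dimensional and $Z$ has finite support. Hence $a$ is invertible in $\cT/\cT_{\fin}$.
\end{proof}

\begin{prop}\label{prop:generic}
$G(P,Q)=H(P,Q)_\eta$ for every $Q\in\cT$.
\end{prop}
\begin{proof}
We may assume that the $\C(t)$-algebra $A=H(P,P)_\eta$ is nonzero. Choose a basis of $A$ and represent its elements by the matrices of left multiplication. Let $\Lambda\subset A$ be given by Lemma \ref{lem:large} for the pair $(P,P)$. Since $\Lambda$ is finitely generated, there is $x\in\C$ such that no element of $\Lambda$ has a pole at $t=x$. By the lemma, $G(P,P)$ contains an element
$$u=\frac1{t-x}+\nu,\qquad\nu\in\Lambda.$$
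Let $p$ be a complex polynomial of degree $r$ with leading coefficient $c\neq0$. The matrix $(t-x)^rp(u)$ is regular at $x$, with value $c\cdot\mathrm{Id}$. So $p(u)$ is invertible in $A$. By Lemma \ref{lem:inv}, $G(P,P)$ contains the rational function field $\C(u)$.

The commutative algebra $\C(t)[u]\subset A$ has finite dimension over $\C(t)$, and it contains $\C(u)$. It is Artinian, and its residue fields are function fields in one variable over $\C$, so they are finite over $\C(u)$. Hence $\C(t)[u]$ has finite dimension over $\C(u)$. The same is then true of its finitely generated module $V=H(P,Q)_\eta$, on which $t$ acts $\C(u)$-linearly.

Let $\Lambda'\subset V$ be given by Lemma \ref{lem:large} for the pair $(P,Q)$. Fix a $\C(u)$-basis of $V$. Choose $0\neq h\in\C[u]$ so that the matrix of $t$, and the coordinates of a finite set of generators of $\Lambda'$, have entries in $O=\C[u,h^{-1}]$. Then $\Lambda'$ lies in the $O$-span of the basis. Now $G(P,Q)$ is a $\C(u)$-subspace of $V$, and $G(P,Q)+\Lambda'=V$. So $V/G(P,Q)$ is a $\C(u)$-vector space which is finitely generated over $O$. Since $\C(u)$ is not a finitely generated $O$-module, this space is zero.
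\end{proof}

\subsection{Removing the poles}
Put $\overline\cT=\cT/\ker\Phi$. By Corollary \ref{cor:points}, $\ker\Phi$ is orthogonal to $\cT_0$ on both sides. Morphisms to and from $\cT_0$ are therefore the same in $\overline\cT$ as in $\cT$, and the corollary remains true for $\overline\cT$. Every $Z\in\cT_{\fin}$ is isomorphic in $\overline\cT$ to some $N\in\cT_0$. Indeed, we can choose an isomorphism $\Phi N\cong\Phi Z$ and lift it to a map $N\to Z$, whose cone lies in $\ker\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first prove surjectivity. Let $\varphi\in H(P,Q)$. By Proposition \ref{prop:generic}, $\varphi=\Phi(a)\Phi(s)^{-1}$ in $\cM_\eta$, with $a:P'\to Q$ and $s:P'\to P$ as above. The difference $\varphi\Phi(s)-\Phi(a)$ is annihilated by some nonzero $g\in\C[t]$. It therefore factors through the cone of $g:\Phi P'\to\Phi P'$, which has finite support. By Corollary \ref{cor:points} both factors lift to $\cT$. After changing $a$, we may assume that $\varphi\Phi(s)=\Phi(a)$.

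In $\overline\cT$ there is a triangle
$$N[-1]\xrightarrow{i}P'\xrightarrow{s}P\xrightarrow{\pi}N,\qquad N\in\cT_0.$$
We have $\Phi(ai)=\varphi\Phi(si)=0$, so $ai=0$ by Corollary \ref{cor:points}. Hence $a=bs$ for some $b:P\to Q$. Now $(\varphi-\Phi(b))\Phi(s)=0$, so $\varphi-\Phi(b)=\chi\Phi(\pi)$ for some $\chi:\Phi N\to\Phi Q$. Since $\chi$ lifts, so does $\varphi$.

Injectivity follows by a standard argument. Let $f:P\to Q$ be a morphism of $\overline\cT$ with $\Phi(f)=0$, and form a triangle $Y\xrightarrow{r}P\xrightarrow{f}Q\to Y[1]$. Then $\Phi(r)$ has a section. By surjectivity for the pair $(P,Y)$, the section lifts to $\sigma:P\to Y$. As $\Phi(r\sigma)$ is the identity, $r\sigma$ is invertible in $\overline\cT$. Since $fr\sigma=0$, we get $f=0$.

Now suppose that $\dim\Sigma\le1$. Then \eqref{eq:quot} is fully faithful, so its essential image is a triangulated subcategory. By Theorem \ref{thm:thick}, every object of $\cM$ is a summand of an object in this image if and only if $\bigcup_K\supp\Phi K=\Sigma$, where $K$ runs over all branes. This union contains all closed points of $\Sigma$, because of the branes $\bL_\rho$. It contains the generic point of a curve exactly when some $\supp\Phi K$ contains infinitely many closed points of that curve.
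\end{proof}

\section{Del Pezzo surfaces}\label{sec:dP}

In this section $X$ is a monotone del Pezzo surface, and we prove Theorem \ref{thm:D}. By \cite{To}, the constant terms of the powers of $W$ give the regularized quantum period of $X$. For a del Pezzo surface this is not a rational function (see \cite{CCGK} for the formulas), so $W$ is not constant. Thus $w\neq0$ and $\dim\Sigma\le1$. By Theorems \ref{thm:B} and \ref{thm:C}, it remains to find finitely many branes which split-generate all $\bL_\rho$.

\subsection{Quantum cohomology}
Write $QH^*(X)$ as a product of local algebras. The closed-open map $\CO_K:QH^*(X)\to HF(K,K)$ splits each brane $K$ in $\cT$ into summands $K_A$, one for each local factor $A$. We use the following facts from \cite[Section 2]{Sh} and \cite[Appendix A]{Sm2}.

\begin{itemize}
\item[(Q1)] If $A\cong\C$, then any nonzero $K_A$ split-generates $K'_A$ for every brane $K'$.
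\item[(Q2)] $\CO_K(c_1)$ is the curvature of $K$ times the unit. Hence $K_A=0$ unless this curvature is the eigenvalue $\lambda_A$ of $c_1$ on $A$.
\item[(Q3)] The open-closed map $\OC:HF(K,K)\to QH^*(X)$ is $QH^*(X)$-linear. It sends the unit to $PD[K]$ plus terms of lower degree.
\end{itemize}

If $X$ has degree at least five, then $QH^*(X)$ is semisimple. See \cite{OT} for the toric surfaces and \cite{Sa} for degree five. For the remaining degrees we use an argument of Bayer-Manin \cite[Section 3]{BM}.

\begin{lemma}\label{lem:QH}
If $X$ has degree at most four, then $QH^*(X)$ has a local factor $A$ which contains $V=c_1^\perp\subset H^2(X;\C)$. Any other local factor is $\C$.
\end{lemma}
\begin{proof}
The Weyl group, of type $D_5$, $E_6$, $E_7$ or $E_8$, acts by algebra automorphisms. We have $QH^*(X)=I\oplus V$, where $I$ is the three dimensional algebra of invariants and $V$ is irreducible. By Schur's lemma, $I$ acts on $V$ through a character $\chi$. These groups have no cubic invariant on $V$. Hence there is a nonzero $\Gamma\in I$ with $a*b=\langle a,b\rangle\Gamma$ for all $a,b\in V$. Taking $a,b$ orthonormal gives $\Gamma*b=a*(a*b)=0$. So $\chi(\Gamma)=0$ and $\Gamma^2=\Gamma*a*a=0$, and all elements of $V$ are nilpotent.

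Let $e\in I$ be the primitive idempotent with $\chi(e)=1$. Then $A=eI\oplus V$ is a local factor. Since $eI$ contains the independent elements $e$ and $\Gamma$, the complementary factor has dimension at most one.
\end{proof}

\subsection{Vanishing cycles}
A del Pezzo surface of degree at most four is, as a symplectic manifold, a member of $|H|$ in a general Fano threefold with anticanonical class $2H$. Blowing up the base curve of a general pencil in $|H|$ gives a Lefschetz fibration over $\bP^1$ with Fano total space and fiber $X$. Let $S_1,\ldots,S_m$ be its vanishing cycles. Comparing Euler characteristics shows that $m\geq1$. The product of the Dehn twists $\tau_{S_i}$ is Hamiltonian isotopic to the identity.

Let $A$ be as in Lemma \ref{lem:QH}, with unit $e$. The class $PD[S_i]$ is a nonzero element of $V$. By (Q3), $\OC(\CO_{S_i}(e))$ is $PD[S_i]$ plus a multiple of $e$, so it is nonzero. Thus $(S_i)_A\ne0$, and by (Q2) every $S_i$ has curvature $\lambda_A$.

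We recall the consequence of Seidel's exact triangle which we need; see \cite{Se} for the method and \cite[Section 3]{IS} for the monotone case. Let $\lambda=\lambda_A$. For a brane $K$, put $K_0=K$ and $K_i=\tau_{S_i}K_{i-1}$. There are exact triangles
\begin{equation}\label{eq:twist}
HF(S_i,K_{i-1})\otimes S_i\xrightarrow{\mathrm{ev}}K_{i-1}\to K_i .
\end{equation}
The composite $K=K_0\to\cdots\to K_m\cong K$ is $\CO_K(c)$, where the class $c\in QH^*(X)$ counts holomorphic sections of the fibration and does not depend on $K$.

\begin{lemma}\label{lem:spheres}
If $\lambda=\lambda_A$, the spheres $S_i$ split-generate $K_A$ for every brane $K$.
\end{lemma}
\begin{proof}
For $K=S_1$, the first evaluation map in \eqref{eq:twist} is split surjective. So $K_0\to K_1$ vanishes, and $\CO_{S_1}(c)=0$. Since $(S_1)_A\neq0$, the element $e*c$ is not a unit of the local Artinian algebra $A$. Hence $e*c^N=0$ for some $N$.

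For any $K$, the octahedral axiom shows that the cone of $\CO_K(c)$, and therefore that of $\CO_K(c^N)$, is generated by the $S_i$. The latter map vanishes on the summand $K_A$, so its cone has $K_A$ as a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For each local factor of $QH^*(X)$ isomorphic to $\C$, choose one $\bL_\rho$ in $\cF$ which has a nonzero summand for that factor, if there is one. If $X$ has degree at most four and $\lambda=\lambda_A$, add the spheres $S_i$. By (Q1), (Q2) and Lemma \ref{lem:spheres}, these finitely many branes split-generate every $\bL_\rho$. By Theorem \ref{thm:B}, the image of $\Phi$ split-generates $\cM$. By Theorem \ref{thm:C}, the functor \eqref{eq:quot} is fully faithful. So it is an equivalence up to direct summands.
\end{proof}

The images of the tori chosen in this proof have finite support. Every curve in $\Sigma$ therefore lies in the support of some $\Phi(S_i)$, which gives the following.

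\begin{corollary}
Let $\bL$ be a monotone Lagrangian torus in a del Pezzo surface, and let $C$ be an irreducible curve of critical points of its Floer potential. There is a Lagrangian sphere $S$ with $HF(\bL_\rho,S)\neq0$ for every $\rho\in C$.
\end{corollary}

For example, the cubic surface contains a monotone torus with
$$W=\frac{(1+z_1+z_2)^3}{z_1z_2}-6$$
\cite{PT}. At $\lambda=-6$ the critical locus is the pair of pants $\{1+z_1+z_2=0\}$, and it has no isolated point. Theorem \ref{thm:D} identifies $D^\pi\MF(W+6)$, the category of a family of $A_2$-singularities over this curve, with the idempotent completion of a Verdier quotient of $D^\pi\Fuk_{-6}(X)$.

\end{document}
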